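\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{conH}{Conditions H}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bmu}{\bs\mu}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}

\title{Sparse recovery and uniqueness for TV-regularized inverse problems in divergence form on solid bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

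\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of a vector-valued measure, carried by a compact set $S\subset\R^N$, from exterior measurements of the potential of its divergence. Regularization by the total variation is well understood when $S$ is slender, but in a solid body it drives the sources to the boundary. We prove that a log-convex weight $\sigma$ removes this defect. If $\log\sigma-p|x|^2/2$ is convex, then every finite sum of dipoles at mutual distances at least $C_N/\sqrt p$ is the unique measure of least weighted total variation that fits its data, and it is stably recovered from noisy data. The number, depth, orientation and size of the dipoles are arbitrary, and the order $p^{-1/2}$ is sharp. For explicit weights of this kind and subanalytic $S$, the regularized problem has a unique minimizer for all data. We also determine when the unweighted minimizer is unique on a smooth convex body. The main tool is a construction of harmonic gradients that touch a log-convex function at prescribed points and in prescribed directions.
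\end{abstract}

\noindent\textbf{Keywords:} inverse source problems, total variation regularization, sparse recovery, harmonic gradients, depth weighting.

\section{Introduction}

In an inverse source problem in divergence form, one observes a potential $\Phi$ with $\Delta\Phi=\dv\bmu$ at some distance from a compact set $S\subset\R^N$, and one looks for the $\R^N$-valued measure $\bmu$ on $S$. In paleomagnetism $\bmu$ is the magnetization of a rock, and in electroencephalography (EEG) it is the primary current in the brain. In both fields the basic model for $\bmu$ is a finite sum of dipoles. Many measures produce the same data, so a selection principle is needed. If $A$ is the forward operator, valued in a Hilbert space $\HH$, a natural one is to minimize
\begin{equation}\label{eq:F}
\FF(\bmu)=\|f-A\bmu\|_\HH^2+\lambda\|\sigma\bmu\|_{TV},
\end{equation}
where $f$ is the data, $\lambda>0$, and $\sigma$ is a positive weight.

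This method has a satisfactory theory when $S$ is \emph{slender}, that is, Lebesgue negligible with connected complement. Baratchart, Villalobos Guill\'en, Hardin, Northington and Saff \cite{BVHNS} proved that measures with purely 1-unrectifiable support are then recovered as $\lambda$ and the noise tend to zero. Baratchart, Hardin and Villalobos Guill\'en proved that the minimizer of \eqref{eq:F} is unique, first for planar $S$ \cite{BVH} and then for every slender $S$ and every Lipschitz weight \cite{BHV}. These results use the fact that, on a slender set, only divergence-free measures are invisible.

Rocks and brains, however, have volume. This case was left for future research in \cite{BVHNS}, and it is of a different nature. The null space of $A$ now contains all compactly supported gradients as well. A single interior dipole has the same exterior field and the same total variation as a uniformly magnetized ball \cite{BVHNS}, and when $\sigma\equiv1$ the maximum principle sends the minimizers of \eqref{eq:F} to $\partial S$. Burger, Dirks and M\"uller \cite[pp.~158--161]{BDM} analyzed this depth bias for the standard regularizations of surface data. They posed the problem of finding methods that provably reconstruct the expected structures.

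Our main result, Theorem~\ref{thm:main}, solves this problem for dipoles, using the functional \eqref{eq:F} itself. \emph{If $\log\sigma-p|x|^2/2$ is convex, then every finite sum of dipoles whose mutual distances are at least $C_N/\sqrt p$ is recovered exactly from exact data, and stably from noisy data.} The constant $C_N$ depends only on the dimension. The set $S$ is arbitrary, the weight does not depend on the data or on the sensors, and the data may be collected on an arbitrarily small patch. For the Gaussian weight the order $p^{-1/2}$ is optimal. Moreover, any weight that achieves a resolution $\varrho$ must vary by a factor exponential in $1/\varrho$ (Proposition~\ref{prop:lower}).

We then turn to the uniqueness of the minimizer. The theorem of \cite{BHV} does not extend to solids as it stands, since it fails for some analytic weights arbitrarily close to $1$ (Proposition~\ref{prop:nonunique}). We show that it does hold, for all data and on every subanalytic set, once the weight contains a suitable non-analytic function of the depth (Theorem~\ref{thm:unique}). Combining the two theorems gives a regularization scheme in which each step is a convex problem with a unique solution, and which converges to \emph{every} finite sum of dipoles in a solid, with no separation condition (Corollary~\ref{cor:scheme}). For $\sigma\equiv1$, Theorem~\ref{thm:flat} shows that on a smooth convex body the only source of non-uniqueness is unidirectional magnetization.

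Let us compare with earlier work. Finitely many dipoles are identifiable, and can be computed by nonlinear algebraic methods \cite{EBHD}. Depth weights have long been used in practice; see for instance \cite{PM}. The closest rigorous results that we know of are due to Elvetun and Nielsen \cite{EN1,EN2}, who treat discretized problems with scalar sources. They recover a single source. They recover several if the projections of the sources on the orthogonal complement of the null space have disjoint supports, or if all sources but one lie in that complement. In the continuous problem these projections are harmonic, so their supports are not disjoint. Weighted total variation for Helmholtz sources is studied in \cite{PTTW}. The general theories of super-resolution \cite{CFG,DP,PKP} require a dual certificate, or a decay of correlations from which one can be built. To our knowledge, neither had been established for several interior dipoles.

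We construct such a certificate in Theorem~\ref{thm:touch}. The starting point is that the real parts of Calder\'on's harmonic exponentials \cite{Cal} have gradients whose modulus does not oscillate. Such a gradient can therefore touch a log-convex function from below at any point and in any direction. Adding up peaks and correcting their interactions is a familiar idea from \cite{CFG} and from interpolation in Fock spaces \cite{SW}. The difficulty here is that the peaks oscillate much faster than they decay, so even a very small interaction can destroy a maximum. We overcome it by cancelling each wave with waves of nearby frequency.

Three limitations should be stated. The conductivity must be constant near $S$, although it may vary elsewhere. The stability constants come from Runge approximation and are not explicit. Finally, uniqueness for $\sigma\equiv1$ remains open for an exceptional class of bodies, described in Theorem~\ref{thm:flat}.

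The paper is organized as follows. Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:results} states our hypotheses and results. Section~\ref{sec:touch} contains the construction of harmonic gradients. Recovery is proved in Section~\ref{sec:recovery} and uniqueness in Section~\ref{sec:unique}. Section~\ref{sec:appl} checks the hypotheses for magnetic microscopy and EEG. Appendix~\ref{app} deals with an oblique derivative problem.

\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $N\ge3$. The dot product is extended \emph{bilinearly} to $\mathbb C^N$, while $|\cdot|$ is the Hermitian norm. A set is \emph{$\varrho$-separated} if its points are at mutual distances at least $\varrho$. A \emph{harmonic gradient} is the gradient of a harmonic function. Locally uniform limits of harmonic gradients on $\R^N$ are harmonic gradients, and their derivatives converge as well.

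For compact $S$, we let $\MM(S)^N$ be the space of $\R^N$-valued measures on $S$. We write $|\bmu|$ for the total variation measure, $\bs u_{\bmu}=d\bmu/d|\bmu|$, and $\|\sigma\bmu\|_{TV}=\int\sigma\,d|\bmu|$. A \emph{dipole} is a measure $\bs a\delta_x$ with $\bs a\ne0$. A measure is \emph{unidirectional} if $\bs u_{\bmu}$ is constant. The Kantorovich--Rubinstein norm of a scalar or vector measure is
\[
\|\bmu\|_{KR}=\sup\Big\{\int\bs\varphi\cdot d\bmu:\ |\bs\varphi|\le1\text{ and $\bs\varphi$ is 1-Lipschitz on }S\Big\}.
\]
It metrizes weak-star convergence on bounded sets.

Let $E$ be the Newton kernel, with $\Delta E=\delta_0$. For compactly supported $\bmu$ we put $\Phi(\bmu)=E*\dv\bmu$, which is a locally integrable function.

\begin{lemma}\label{lem:silent}
Let $K$ be compact with connected complement, and let $\bmu\in\MM(K)^N$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\int\nabla P\cdot d\bmu=0$ for all harmonic polynomials $P$;
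\item[(b)] $\Phi(\bmu)=0$ outside $K$;
\item[(c)] $\int\nabla u\cdot d\bmu=0$ for all $u$ harmonic near $K$.
\end{enumerate}
If they hold and $K$ is slender, then $\dv\bmu=0$.
\end{lemma}
\begin{proof}
For large $|x|$, the function $E(x-\cdot)$ is the sum of a series of harmonic polynomials near $K$. So (a) makes $\Phi(\bmu)$ vanish near infinity, and (b) follows by analytic continuation. Assume (b), and let $\chi$ be a cutoff equal to $1$ near $K$. Then $\int\nabla u\cdot d\bmu=-\int\Phi(\bmu)\Delta(\chi u)=0$, which is (c). Clearly (c) implies (a). If $K$ is negligible, then (b) gives $\Phi(\bmu)=0$ a.e., so that $\dv\bmu=\Delta\Phi(\bmu)=0$.
\end{proof}

Compact \emph{subanalytic} sets include balls, ellipsoids, polyhedra, domains with real analytic boundary, and finite unions of these. We need only one fact about them, which follows from the analytic monotonicity theorem for globally subanalytic functions \cite[Section~4]{vdDM}. If $S$ is compact and subanalytic and $F$ is real analytic near $S$, then the function
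\begin{equation}\label{eq:slice}
t\mapsto\max\{F(x):x\in S,\ x_N=t\}
\end{equation}
is defined on a finite union of points and intervals, and is real analytic outside a finite set.

\section{Inverse source problems on solid bodies and main results}\label{sec:results}

We use two properties of the forward operator. The first says that the medium is homogeneous near the sources. The second says that the measurements determine the exterior field. They are checked in concrete situations in Section~\ref{sec:appl}.

\begin{conH}\leavevmode
\begin{enumerate}
\item $S\subset\Omega\subset\R^N$, with $S$ compact and $\Omega$ open. There is a smooth map $G$ from $\Omega$ to a separable real Hilbert space $\HH$ such that $\Delta G=0$ and
\[
A\bmu=\int\nabla G\cdot d\bmu,\qquad\bmu\in\MM(S)^N .
\]
\item If an $\R^N$-valued measure $\bmu$ with compact support in $\Omega$ satisfies $\int\nabla G\cdot d\bmu=0$, then $\int\nabla P\cdot d\bmu=0$ for every harmonic polynomial $P$.
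\end{enumerate}
\end{conH}

For $\psi\in\HH$, put $g_\psi=\langle G,\psi\rangle_\HH$. This function is harmonic in $\Omega$, and $A^*\psi=\nabla g_\psi|_S$. By the Hahn--Banach theorem, (2) implies the following Runge property:
\begin{equation}\label{eq:runge}
\text{every harmonic gradient on $\R^N$ is a locally uniform limit on $\Omega$ of fields }\nabla g_\psi .
\end{equation}
The operator $A$ is sequentially weak-star to strong continuous, so $\FF$ has minimizers whenever $\sigma$ is positive and continuous. We now state the main result.

\begin{theorem}\label{thm:main}
There is a constant $C_N\ge2$, depending only on $N$, with the following property. Assume Conditions H. Let $p>0$, and let $\sigma=e^V$ where $V(x)-p|x|^2/2$ is convex on $\R^N$. Let $\bmu_0=\sum_{j=1}^k\bs a_j\delta_{x_j}$ be a sum of dipoles at distinct points of $S$ such that
\begin{equation}\label{eq:sep}
|x_i-x_j|\ge C_N/\sqrt p\qquad\text{for }i\ne j .
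\end{equation}
\begin{enumerate}
\item[(i)] The measure $\bmu_0$ is the unique minimizer of $\|\sigma\bmu\|_{TV}$ among all $\bmu\in\MM(S)^N$ with $A\bmu=A\bmu_0$.
\item[(ii)] Let $\|f-A\bmu_0\|_\HH\le\delta$ and $\lambda>0$. Put $\eta=(\delta+\lambda)^2/\lambda$ and $B_j=B(x_j,p^{-1/2})$. Then every minimizer $\bmu$ of $\FF$ satisfies
\begin{gather}
\max_j|\bmu(B_j)-\bs a_j|+|\bmu|\Big(S\setminus\bigcup_jB_j\Big)\le C\eta,\label{eq:stab1}\\
\|\bmu-\bmu_0\|_{KR}+\big\||\bmu|-|\bmu_0|\big\|_{KR}\le C\Big(\eta+\sqrt{\eta\|\bmu_0\|_{TV}}\Big).\label{eq:stab2}
\end{gather}
The constant $C$ depends on $S$, $G$, $\sigma$ and $p$, but not on $\bmu_0$.
\end{enumerate}
\end{theorem}

With $\lambda=\delta$, the moments are thus recovered with error $O(\delta)$ and the measure with error $O(\sqrt\delta)$. The theorem applies to the Gaussian weight $e^{p|x-x_*|^2/2}$ for any center $x_*$, inside or outside $S$.

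For uniqueness, let $I$ be a bounded open interval containing $\{x_N:x\in S\}$. We consider continuous functions $\omega$ on $I$ with the property that
\begin{equation}\label{eq:N}
\{t\in J:\omega(t)=M(t)\}\text{ is negligible for every real analytic $M$ on an interval }J\subset I .
\end{equation}
If $(q_n)$ is a dense sequence in $I$, an example is the convex Lipschitz function
\begin{equation}\label{eq:omega}
\omega(t)=\sum_{n\ge1}2^{-n}|t-q_n| .
\end{equation}
Indeed, $\omega'$ is a pure jump function, so $\omega''=0$ a.e. If $\omega=M$ on a set of positive measure, then differentiating twice at density points gives $M''=0$ on a set of positive measure. Hence $M$ is affine. But $\omega$ is strictly convex on $I$, so it meets an affine function at most twice there.

\begin{theorem}\label{thm:unique}
Assume Conditions H, with $S$ subanalytic. Let $\sigma(x)=\exp(V_0(x)+\omega(x_N))$, where $V_0$ is real analytic near $S$ and $\omega$ satisfies \eqref{eq:N}. Then $\FF$ has a unique minimizer for every $f\in\HH$ and every $\lambda>0$.
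\end{theorem}

The assumption on $S$ is harmless in applications, because any compact subset of $\Omega$ lies in a finite union of closed cubes contained in $\Omega$.

\begin{corollary}\label{cor:scheme}
Assume Conditions H, with $S$ subanalytic, and put $\sigma_p(x)=\exp(p|x|^2/2+\omega(x_N))$ with $\omega$ as in \eqref{eq:omega}. There is a function $p(\delta)$, depending only on $S$, $G$ and $\omega$, with the following property. Let $\bmu_0$ be any finite sum of dipoles in $S$, and let $\|f_\delta-A\bmu_0\|_\HH\le\delta$. Then
\[
\|f_\delta-A\bmu\|_\HH^2+\delta\|\sigma_{p(\delta)}\bmu\|_{TV}
\]
has a unique minimizer $\bmu_\delta$, and $\bmu_\delta\to\bmu_0$ and $|\bmu_\delta|\to|\bmu_0|$ weak-star as $\delta\to0$.
\end{corollary}
\begin{proof}
For integer $p$, let $C(p)$ be the constant in \eqref{eq:stab2} for the weight $\sigma_p$. Choose integers $p(\delta)$ tending to infinity so slowly that $C(p(\delta))\sqrt\delta\to0$. Any given $\bmu_0$ satisfies \eqref{eq:sep} for small $\delta$, so Theorems~\ref{thm:main} and~\ref{thm:unique} apply.
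\end{proof}

Our last theorem concerns the unweighted problem. By a \emph{body} we mean a compact set that is the closure of its interior, and whose interior and complement are connected.

\begin{theorem}\label{thm:flat}
Assume Conditions H, with $S$ a body and $\sigma\equiv1$. Suppose that $\FF$ has more than one minimizer. Then one of the following holds.
\begin{enumerate}
\item[(a)] Some $\nabla g_\psi$ is equal on $S$ to a constant unit vector, and all minimizers are unidirectional with this direction.
\item[(b)] For some $\psi\in\HH$ we have $|\nabla g_\psi|=1$ on $\partial S$ and $|\nabla g_\psi|<1$ in the interior of $S$. If $\partial S$ is of class $C^1$, then it is real analytic and $S$ is not convex.
\end{enumerate}
\end{theorem}

So on a $C^1$ body that is convex or non-analytic, only (a) can occur. In magnetic microscopy (a) is impossible too; see Section~\ref{sec:appl}.

\section{Harmonic gradients below a log-convex function}\label{sec:touch}

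This section is devoted to the following theorem, which involves neither $S$ nor $A$. Here $C$ denotes constants that depend only on $N$.

\begin{theorem}\label{thm:touch}
There is $C_N\ge2$ with the following property. Let $\sigma=e^V$ with $V(x)-p|x|^2/2$ convex on $\R^N$. Let $x_1,\dots,x_k$ satisfy \eqref{eq:sep}, and let $\bs u_1,\dots,\bs u_k$ be unit vectors. Put
\begin{equation}\label{eq:m}
m(x)=\min\big\{1,\ p\min_j|x-x_j|^2\big\}.
\end{equation}
Then there is a harmonic gradient $\bs H$ on $\R^N$ such that
\[
\bs H(x_j)=\sigma(x_j)\bs u_j\quad(1\le j\le k),\qquad|\bs H|\le(1-m/4)\,\sigma\quad\text{on }\R^N .
\]
\end{theorem}

\subsection{Plane waves}

Let $\mathcal N$ be the set of vectors $\nu=e+ie'$ with $e,e'\in\R^N$ orthonormal, so that $\nu\cdot\nu=0$ and $|\nu|=\sqrt2$. For $t\ge0$ and $\nu\in\mathcal N$, put
\[
\bs E_{t,\nu}(z)=\nu\,e^{t\nu\cdot z}.
\]
This is a complex harmonic gradient, with potential $e^{t\nu\cdot z}/t$ if $t>0$ and $\nu\cdot z$ if $t=0$.

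Let $\xi\in\R^N$ and a unit vector $\bs u$ be given. We can choose $t$ and $\nu=e+ie'$ so that $\xi=te$ and $\bs u$ lies in the span of $e$ and $e'$. As $c$ runs over the unit circle of $\mathbb C$, the vector $\Re(c\nu)$ runs over the unit circle of that span. So for a suitable $c$, the real harmonic gradient $\bs P=\Re(c\bs E_{t,\nu})$ satisfies
\begin{equation}\label{eq:P}
\bs P(0)=\bs u,\qquad|\bs P(z)|=e^{\xi\cdot z}\quad\text{for all }z .
\end{equation}
This already proves the theorem for $k=1$. To handle several points, we must cancel a wave near a given point by waves with another growth rate. It is essential that the bounds in the next lemma do not depend on $t$.

\begin{lemma}\label{lem:local}
Let $t\ge0$, $\nu\in\mathcal N$, $\xi'\in\R^N$, and put $d=|t\Re\nu-\xi'|$. There are ten triples $(c_l,t_l,\nu_l)\in\R\times[0,\infty)\times\mathcal N$ such that
\[
|t_l\Re\nu_l-\xi'|\le5,\qquad\sum_l|c_l|\le C(1+d)^5,
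\]
and
\begin{equation}\label{eq:local}
\Big|\bs E_{t,\nu}(z)-\sum_lc_l\bs E_{t_l,\nu_l}(z)\Big|\le Ce^{Cd}\,|z|^2\,e^{\xi'\cdot z}\qquad\text{for }|z|\le1 .
\end{equation}
\end{lemma}
\begin{proof}
Put $e=\Re\nu$ and $\tau=|\xi'|$. Let $R_\theta$ be the rotation by the angle $\theta$ in a plane containing $e$ and $\xi'$, oriented so that $\xi'=\tau R_\alpha e$ with $\alpha\in[0,\pi]$. The distance from $\xi'$ to the ray through $e$ is at least $\tau\alpha/\pi$. Hence
\[
|\tau-t|\le d,\qquad\tau\alpha\le\pi d .
\]
Put $\gamma=1/(1+\tau)$ and $\theta_n=\alpha+n\gamma$ for $0\le n\le4$. Note that $\theta_n/\gamma\le C(1+d)$. We take for $(t_l,\nu_l)$ the ten pairs $(s,R_{\theta_n}\nu)$ with $s\in\{\tau,\tau+1\}$. Then $|t_l\Re\nu_l-\xi'|\le1+4\gamma\tau\le5$. Since $sR_\theta\nu-t\nu=s(R_\theta\nu-\nu)+(s-t)\nu$, we also have
\begin{equation}\label{eq:freq}
|t_l\nu_l-t\nu|\le C(1+d).
\end{equation}

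Consider functions of $(s,\theta)$ that are affine in $s$ and are trigonometric polynomials of degree at most $2$ in $\theta$. Lagrange interpolation expresses their value at $(t,0)$ as a fixed linear combination of their values at the ten nodes. Let $c_l$ be the coefficients. Each is the product of one of the numbers $\tau+1-t$ and $t-\tau$ with one of the numbers
\[
\prod_{n'\ne n}\frac{\sin(-\theta_{n'}/2)}{\sin((\theta_n-\theta_{n'})/2)} .
\]
The denominators have modulus at least $\gamma/6$, because $\sin x\ge x/3$ on $[0,2]$. This gives $\sum|c_l|\le C(1+d)^5$. Applying the interpolation formula to $R_\theta\nu$ and to $s(R_\theta\nu)(R_\theta\nu)^T$, we obtain
\begin{equation}\label{eq:moments}
\sum_lc_l\nu_l=\nu,\qquad\sum_lc_l\,\nu_l(t_l\nu_l-t\nu)^T=0 .
\end{equation}
By \eqref{eq:freq}, for $|z|\le1$ we have
\[
\bs E_{t_l,\nu_l}(z)=e^{t\nu\cdot z}\,\nu_l\Big(1+(t_l\nu_l-t\nu)\cdot z+O\big(e^{C(1+d)}|z|^2\big)\Big).
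\]
Multiply by $c_l$, sum over $l$, and use \eqref{eq:moments} together with $|e^{t\nu\cdot z}|\le e^de^{\xi'\cdot z}$. This yields \eqref{eq:local}.
\end{proof}

\subsection{Waves with prescribed zeros}

We next modify the wave $\bs P$ so that it vanishes to second order on a separated set.

\begin{lemma}\label{lem:zeros}
For every $\varepsilon\in(0,1/2]$ there is $\varrho=\varrho(N,\varepsilon)$ with the following property. Let $Z\ni0$ be finite and $\varrho$-separated, let $\bs P$ be as in \eqref{eq:P}, and put $\rho(z)=\exp(\xi\cdot z+|z|^2/4)$. Then there is a harmonic gradient $\bs W$ on $\R^N$ such that, for all $z$,
\begin{align}
|\bs W(z)-\bs P(z)|&\le C\varepsilon\min\{1,|z|^2\}\,\rho(z),\label{eq:W1}\\
|\bs W(z)|&\le C\min\{1,|z-y|^2\}\,\rho(z),\qquad y\in Z\setminus\{0\}.\label{eq:W2}
\end{align}
\end{lemma}
\begin{proof}
Put $\xi_y=\xi+y/2$, so that
\begin{equation}\label{eq:rho}
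\rho(z)=\rho(y)\exp\big(\xi_y\cdot(z-y)+|z-y|^2/4\big).
\end{equation}
By an \emph{atom based at} $y\in Z$ we mean a field
\[
\bs a(z)=\rho(y)\bs E_{t,\nu}(z-y)\qquad\text{with }|t\Re\nu-\xi_y|\le5 .
\]
By \eqref{eq:rho}, it satisfies
\begin{equation}\label{eq:atom}
|\bs a(z)|\le\sqrt2\,\rho(z)\,e^{5|z-y|-|z-y|^2/4}\le C\rho(z).
\end{equation}
We work with finite formal complex combinations of atoms, each atom being labelled by its base point. We write $\|\cdot\|_1$ for the sum of the moduli of the coefficients.

Let $\bs a$ be an atom based at $y$, let $y'\in Z\setminus\{y\}$, and put $r=|y-y'|$. Then
\[
\bs a(z)=\kappa\,\rho(y')\bs E_{t,\nu}(z-y'),\qquad|\kappa|\le e^{5r-r^2/4},\qquad|t\Re\nu-\xi_{y'}|\le5+r/2 .
\]
Apply Lemma~\ref{lem:local} with $\xi'=\xi_{y'}$, and use \eqref{eq:rho} at $y'$. We obtain a combination $T_{y'}\bs a$ of atoms based at $y'$ such that
\begin{equation}\label{eq:T}
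\|T_{y'}\bs a\|_1\le\beta(r),\qquad|\bs a(z)-T_{y'}\bs a(z)|\le\beta(r)|z-y'|^2\rho(z)\quad\text{for }|z-y'|\le1,
\end{equation}
where $\beta(r)=Ce^{Cr-r^2/4}$. Fix one such choice for each $\bs a$ and $y'$. Put $T\bs a=\sum_{y'\ne y}T_{y'}\bs a$, and extend these maps linearly to formal combinations. If $\varrho\ge1$, a packing argument gives
\[
\sum_{y'\ne y}\beta(|y-y'|)\le Ce^{-\varrho^2/16}\sum_{y'\ne y}e^{-|y-y'|^2/8}\le Ce^{-\varrho^2/16}.
\]
We choose $\varrho$ so that the last quantity is at most $\varepsilon$. Then $\|T\bs b\|_1\le\varepsilon\|\bs b\|_1$ for every combination $\bs b$.

We have $\bs P=\Re(c\,\bs b_0)$, where $|c|=1$ and $\bs b_0$ is an atom based at $0$. Define
\[
\bs b_{n+1}=-T\bs b_n,\qquad\bs W=\Re\Big(c\sum_{n\ge0}\bs b_n\Big).
\]
Since $\|\bs b_n\|_1\le\varepsilon^n$, the series converges locally uniformly by \eqref{eq:atom}. So $\bs W$ is a harmonic gradient, and
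\begin{equation}\label{eq:global}
|\bs W-\bs P|\le C\varepsilon\rho,\qquad|\bs W|\le C\rho\qquad\text{on }\R^N .
\end{equation}

Now fix $y\in Z$. Write $\bs b_n=\bs b_n'+\bs b_n''$, where $\bs b'_n$ collects the atoms based at $y$. By construction $\bs b'_{n+1}=-T_y\bs b_n''$, and therefore
\[
\sum_{n\ge0}\bs b_n=\bs b_0'+\sum_{n\ge0}\big(\bs b_n''-T_y\bs b_n''\big).
\]
By \eqref{eq:T}, the last sum has modulus at most $2\varepsilon|z-y|^2\rho(z)$ when $|z-y|\le1$. Moreover $\bs b_0'=\bs b_0$ if $y=0$, and $\bs b_0'=0$ otherwise. Together with \eqref{eq:global}, this proves \eqref{eq:W1} and \eqref{eq:W2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:touch}]
By scaling we may assume that $p=1$. For each $j$, convexity provides $\xi_j\in\R^N$ such that
\begin{equation}\label{eq:subgrad}
V(x)\ge V(x_j)+\xi_j\cdot(x-x_j)+|x-x_j|^2/2\qquad\text{for all }x .
\end{equation}
Let $\varepsilon$ be small, and assume $C_N\ge\varrho(N,\varepsilon)$. Apply Lemma~\ref{lem:zeros} with $\xi=\xi_j$, $\bs u=\bs u_j$ and $Z=\{x_i-x_j:1\le i\le k\}$. Call $\bs P_j$, $\rho_j$ and $\bs W_j$ the resulting objects, and put
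\[
\bs H(x)=\sum_j\sigma(x_j)\bs W_j(x-x_j).
\]
By \eqref{eq:W1} and \eqref{eq:W2}, we have $\bs H(x_j)=\sigma(x_j)\bs u_j$. By \eqref{eq:P} and \eqref{eq:subgrad},
\[
\sigma(x_j)|\bs P_j(x-x_j)|\le\sigma(x)e^{-|x-x_j|^2/2},\qquad\sigma(x_j)\rho_j(x-x_j)\le\sigma(x)e^{-|x-x_j|^2/4}.
\]
Given $x$, let $x_i$ be a nearest point to $x$ among $x_1,\dots,x_k$. Use \eqref{eq:W1} for $j=i$, and \eqref{eq:W2} with $y=x_i-x_j$ for $j\ne i$. This gives
\[
\frac{|\bs H(x)|}{\sigma(x)}\le e^{-|x-x_i|^2/2}+C\varepsilon\,m(x)+C\,m(x)\sum_{j\ne i}e^{-|x-x_j|^2/4}.
\]
The first term is at most $1-m(x)/3$. For $j\ne i$ we have $|x-x_j|\ge C_N/2$, so by packing the last sum is at most $Ce^{-C_N^2/32}$. We conclude by choosing first $\varepsilon$ small and then $C_N$ large.
\end{proof}

\section{Recovery under Conditions H}\label{sec:recovery}

In this section $C$ may depend on $S$, $G$, $\sigma$ and $p$, but not on the points $x_j$, on their number, or on the moments. We first transfer Theorem~\ref{thm:touch} to the range of $A^*$.

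\begin{lemma}\label{lem:dual}
Under the assumptions of Theorem~\ref{thm:main}, let $m$ be given by \eqref{eq:m}.
\begin{enumerate}
\item[(a)] Given vectors $\bs v_j$ and symmetric trace-free matrices $M_j$, there is $\psi\in\HH$ such that $\nabla g_\psi(x_j)=\bs v_j$ and $D^2g_\psi(x_j)=M_j$ for all $j$, with $\|\psi\|\le C\max_j(|\bs v_j|+|M_j|)$.
\item[(b)] Given unit vectors $\bs u_j$, there is $\psi\in\HH$ such that $\|\psi\|\le C$, $A^*\psi(x_j)=\sigma(x_j)\bs u_j$ for all $j$, and $|A^*\psi|\le(1-m/8)\sigma$ on $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $J$ be the map $\psi\mapsto(\nabla g_\psi(x_j),D^2g_\psi(x_j))_j$, and suppose that it is not onto. Then there are vectors $\bs v_j$ and symmetric trace-free matrices $M_j$, not all zero, such that
\[
\sum_j\bs v_j\cdot\nabla g(x_j)+\operatorname{tr}\big(M_jD^2g(x_j)\big)=0
\]
for all $g=g_\psi$. By \eqref{eq:runge} the same holds for every entire harmonic $g$. Taking $\nabla g=\bs E_{t,\nu}$, we get
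\[
\sum_j(\bs v_j\cdot\nu+t\,\nu\cdot M_j\nu)\,e^{t\nu\cdot x_j}=0\qquad\text{for all }t\ge0 .
\]
Choose a unit vector $e$ for which the numbers $e\cdot x_j$ are distinct. Then $\bs v_j\cdot\nu=0$ and $\nu\cdot M_j\nu=0$ for $\nu=e+ie'$, whatever the unit vector $e'\perp e$. Hence $\bs v_j=0$ and $M_j$ is a multiple of the identity, so that $M_j=0$. This contradiction shows that $J$ is onto.

By \eqref{eq:sep} the number $k$ is bounded. For each $k$ the admissible configurations form a compact set, on which $J$ is continuous in operator norm. The maps $J$ therefore have uniformly bounded right inverses.

(b) Choose $r_0>0$ such that $S'=\{x:\dist(x,S)\le r_0\}$ lies in $\Omega$. If a smooth field $\bs F$ on $\Omega$ vanishes with its first derivatives at every $x_j$, then
\begin{equation}\label{eq:taylor}
|\bs F|\le C\|\bs F\|_{C^2(S')}\,m\qquad\text{on }S .
\end{equation}
This follows from Taylor's formula within distance $r_0$ of some $x_j$, and from the bound $m\ge\min\{1,pr_0^2\}$ elsewhere.

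The harmonic gradients on $\R^N$ that are dominated by $\sigma$ form a precompact subset of $C^2(S')$. By \eqref{eq:runge}, for each $\varepsilon>0$ this set is covered by finitely many balls of radius $\varepsilon$ centered at fields $\nabla g_\psi$. Let $\bs H$ be given by Theorem~\ref{thm:touch}, and let $\nabla g_{\psi_0}$ be the center of a ball that contains it. By (a) there is $\psi_1$ with $\|\psi_1\|\le C\varepsilon$ such that $\bs F=\nabla g_{\psi_0+\psi_1}-\bs H$ vanishes with its first derivatives at the $x_j$. Then \eqref{eq:taylor} gives $|\bs F|\le C\varepsilon m$ on $S$, with $C$ independent of $\varepsilon$. Fix $\varepsilon$ so that $C\varepsilon\le\min_S\sigma/8$, and take $\psi=\psi_0+\psi_1$. Its norm is bounded, because $\psi_0$ ranges over a finite set.
\end{proof}

The passage from such a certificate to error estimates follows the usual pattern; compare \cite{BO,AdCG}.

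\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\psi$ as in Lemma~\ref{lem:dual}(b), with $\bs u_j=\bs a_j/|\bs a_j|$. Then $\langle\psi,A\bmu_0\rangle=\|\sigma\bmu_0\|_{TV}$. For $\bmu\in\MM(S)^N$, put
\[
r=A(\bmu-\bmu_0),\qquad\mathcal D=\|\sigma\bmu\|_{TV}-\langle\psi,A\bmu\rangle .
\]
We have
\begin{equation}\label{eq:D}
\mathcal D\ge\frac18\int m\,\sigma\,d|\bmu|,\qquad\|\sigma\bmu\|_{TV}-\|\sigma\bmu_0\|_{TV}=\mathcal D+\langle\psi,r\rangle .
\end{equation}

(i) If $r=0$ and $\|\sigma\bmu\|_{TV}\le\|\sigma\bmu_0\|_{TV}$, then \eqref{eq:D} shows that $\bmu$ is carried by the points $x_j$. By Lemma~\ref{lem:dual}(a), the operator $A$ is injective on such measures. Hence $\bmu=\bmu_0$.

(ii) Let $\bmu$ minimize $\FF$. From $\FF(\bmu)\le\FF(\bmu_0)$ and \eqref{eq:D} we get
\[
\|r\|^2+\lambda\mathcal D\le2\langle f-A\bmu_0,r\rangle-\lambda\langle\psi,r\rangle\le C(\delta+\lambda)\|r\| .
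\]
Since $\delta+\lambda\le\eta$, it follows that
\begin{equation}\label{eq:basic}
\|r\|+\mathcal D+\int m\,d|\bmu|\le C\eta,\qquad\|\bmu\|_{TV}\le C(\|\bmu_0\|_{TV}+\eta).
\end{equation}
As $m=1$ outside the balls $B_j$, this bounds the second term in \eqref{eq:stab1}.

Let $\bs\varphi$ be a Borel field on $S$ with $|\bs\varphi|\le1$. By Lemma~\ref{lem:dual}(a) there is $\psi'$ with $\|\psi'\|\le C$, $\nabla g_{\psi'}(x_j)=\bs\varphi(x_j)$ and $D^2g_{\psi'}(x_j)=0$ for all $j$. Then
\[
\int\bs\varphi\cdot d(\bmu-\bmu_0)=\langle\psi',r\rangle+\int(\bs\varphi-A^*\psi')\cdot d\bmu .
\]
If $\bs\varphi$ is a constant unit vector on one ball $B_j$ and zero elsewhere, then $|\bs\varphi-A^*\psi'|\le Cm$, as in \eqref{eq:taylor}. This completes the proof of \eqref{eq:stab1}. If $\bs\varphi$ is 1-Lipschitz, then $|\bs\varphi-A^*\psi'|\le C\sqrt m$. The Cauchy--Schwarz inequality and \eqref{eq:basic} then give the required bound on $\|\bmu-\bmu_0\|_{KR}$.

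Finally, the field $\bs Y=A^*\psi/\sigma$ has Lipschitz constant at most $C$ on $S$, since $V$ is convex and hence locally Lipschitz. For scalar $\varphi$ with $|\varphi|\le1$ we have
\[
\Big|\int\varphi\,d(|\bmu|-|\bmu_0|)-\int\varphi\bs Y\cdot d(\bmu-\bmu_0)\Big|\le\int(1-\bs Y\cdot\bs u_{\bmu})\,d|\bmu|\le C\mathcal D .
\]
Taking $\varphi$ to be 1-Lipschitz, we obtain the remaining part of \eqref{eq:stab2}.
\end{proof}

\begin{rmk}
Finitely many measurements suffice. Let $\Pi_n$ be orthogonal projections of finite rank that increase to the identity of $\HH$. Then $J\Pi_n\to J$ uniformly over the admissible configurations, and the proof of Lemma~\ref{lem:dual}(b) uses only finitely many vectors $\psi_0$. So for large $n$ the lemma holds with $\psi$ in the range of $\Pi_n$, and Theorem~\ref{thm:main} holds with $\Pi_nA$ in place of $A$.
\end{rmk}

The next result shows that both the separation and the fast growth of the weight are needed.

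\begin{proposition}\label{prop:lower}
Assume Conditions H. Let $\sigma$ be positive and continuous, and let $B\subset S$ be a closed ball of radius $R$. Suppose that every sum of dipoles with $\varrho$-separated support minimizes $\|\sigma\bmu\|_{TV}$ among the measures with the same data. Then
\[
\max_B\sigma\ge2^{\lfloor R/(2N\varrho)\rfloor}\min_B\sigma .
\]
In particular, if $\sigma=e^{p|x|^2/2}$ and $\overline{B(0,p^{-1/2})}\subset S$, then $\varrho>1/(2N\sqrt p)$.
\end{proposition}
\begin{proof}
Assume that $B$ is centered at $0$ and that $n=\lfloor R/(2N\varrho)\rfloor\ge1$. Let $e_1$ be the first basis vector, and put $\beta_0=\sum_{j=0}^n(-1)^j\binom nj\delta_{j\varrho e_1}$. For $u$ harmonic near $B$, the interior estimates \cite[Theorem~2.10]{GT} give
\[
\Big|\int u\,d\beta_0\Big|\le\varrho^n\sup_{|x|\le R/2}|\partial_1^nu|\le\Big(\frac{2Nn\varrho}R\Big)^n\max_B|u|\le\max_B|u| .
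\]
By the Hahn--Banach theorem, some signed measure $\beta$ on $B$, of total variation at most $1$, has the same integrals as $\beta_0$ against these functions. Then $A(e_1\beta)=A(e_1\beta_0)$, so that
\[
2^n\min_B\sigma\le\|\sigma e_1\beta_0\|_{TV}\le\|\sigma e_1\beta\|_{TV}\le\max_B\sigma .
\]
For the last assertion, take $R=p^{-1/2}$ and note that $e^{1/2}<2$.
\end{proof}

\section{Uniqueness of the regularized solution}\label{sec:unique}

We assume Conditions H, with $\sigma$ positive and continuous, and we use the optimality conditions of \cite[Lemma~5.1]{BHV}. They say that $\bmu$ minimizes $\FF$ if and only if the field $\bs X=\nabla g_\psi$, with $\psi=\frac2\lambda(f-A\bmu)$, satisfies
\begin{equation}\label{eq:opt}
|\bs X|\le\sigma\ \text{ on }S,\qquad\bs X=\sigma\bs u_{\bmu}\quad|\bmu|\text{-a.e.}
\end{equation}
Moreover $A\bmu$, and hence $\bs X$, is the same for all minimizers. All minimizers are thus carried by the compact \emph{contact set}
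\[
K=\{x\in S:|\bs X(x)|=\sigma(x)\}.
\]
The difference of two of them has the form $\bs Xa$, where $a$ is a signed measure on $K$ and $A(\bs Xa)=0$.

The next lemma is essentially the theorem of \cite{BHV}, applied on $K$. Since $\bs X$ is smooth here, there is a short proof, which ends as in \cite{BHV}.

\begin{lemma}\label{lem:slender}
If $K$ is slender, then $\FF$ has a unique minimizer.
\end{lemma}
\begin{proof}
By Conditions H and Lemma~\ref{lem:silent}, we have $\dv(\bs Xa)=0$. Let $\Psi_s$ be the flow of a smooth, compactly supported field that equals $\bs X$ near $K$. For every test function $\varphi$,
\[
\frac d{ds}\int\varphi\circ\Psi_s\,da=\int\bs X\cdot\nabla(\varphi\circ\Psi_s)\,da=0 .
\]
So $\supp a$ is invariant under the flow. Along the flow in $K$, the function $g_\psi$ increases at the rate $|\bs X|^2=\sigma^2>0$. It therefore has no maximum on the compact set $\supp a$, which must be empty.
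\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $F=|\bs X|^2e^{-2V_0}$, and let $F^*$ be the function \eqref{eq:slice}. By \eqref{eq:opt} we have $F^*\le e^{2\omega}$, with equality on the projection $K_N=\{x_N:x\in K\}$. Outside a finite set, $\frac12\log F^*$ is real analytic wherever $F^*$ is positive. So $K_N$ is negligible by \eqref{eq:N}, and $K$ is negligible too.

Every point outside $K$ is the center of a ball disjoint from $K$. This ball meets some hyperplane $\{x_N=t\}$ with $t\notin K_N$, which avoids $K$ and is unbounded. Hence every component of $\R^N\setminus K$ is unbounded, and so $\R^N\setminus K$ is connected. Thus $K$ is slender, and Lemma~\ref{lem:slender} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Suppose first that $\bs X$ is constant on $S$. Since some minimizer is nonzero, \eqref{eq:opt} gives (a).

Suppose now that $\bs X$ is not constant on $S$. The function $w=|\bs X|^2/2$ is real analytic, and $\Delta w=|D^2g_\psi|^2$ is nonnegative and not identically zero in the interior of $S$. By the strong maximum principle, $w<1/2$ there. So $K\subset\partial S$, and $K$ is negligible because it lies in a level set of $w$. If $K\ne\partial S$, then the interior and the complement of $S$ communicate through a ball disjoint from $K$. In that case $K$ is slender, and Lemma~\ref{lem:slender} gives uniqueness, contrary to our assumption. Hence $K=\partial S$, which is the first assertion of (b).

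Assume that $\partial S$ is $C^1$. Let $x\in\partial S$, with outer unit normal $\bs n$, and let $q$ be the first nonzero homogeneous term in the Taylor expansion of $w-1/2$ at $x$. Then $\Delta q\ge0$, and $q\le0=q(0)$ on the half-space $\{z\cdot\bs n\le0\}$. By Hopf's lemma, $\partial_{\bs n}q(0)>0$. So $q$ has degree one and $\partial_{\bs n}w(x)>0$. Near $x$, the boundary $\partial S$ therefore coincides with the real analytic hypersurface $\{w=1/2\}$.

It remains to show that $S$ is not convex. Suppose it is, and let $\bs Xa\ne0$ be the difference of two minimizers. By Lemma~\ref{lem:silent}, we have $\int\bs X\cdot\nabla u\,da=0$ for all $u$ harmonic near $S$. Dilating about an interior point extends this to all $u\in C^\infty(S)$ that are harmonic in the interior. Lemma~\ref{lem:oblique} then gives $a=0$, a contradiction.
\end{proof}

We close this section by showing that, on a solid, uniqueness cannot hold for all Lipschitz weights.

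\begin{proposition}\label{prop:nonunique}
Assume Conditions H, and suppose that $S$ has an interior point. There are real analytic weights, arbitrarily close to $1$ together with any given number of derivatives, such that for each $\lambda>0$ the functional $\FF$ has distinct minimizers for some $f$.
\end{proposition}
\begin{proof}
By \eqref{eq:runge}, choose $\psi$ so that $\bs X=\nabla g_\psi$ is close to a constant unit vector near $S$, and put $\sigma=|\bs X|$. In a small box inside $S$, take coordinates $(s,y)$ in which $\bs X=\partial_s$. In these coordinates $\Delta\varphi=\sum_{|\alpha|\le2}\partial^\alpha(c_\alpha\varphi)$, with smooth coefficients $c_\alpha$.

Take linearly independent test functions $\chi_l(s)$, more numerous than the multi-indices $\alpha$. The underdetermined linear system
\[
\sum_l\varphi_l(y)\int c_\alpha(s,y)\chi_l(s)\,ds=0,\qquad|\alpha|\le2,
\]
has a nonzero smooth solution $(\varphi_l)$ with compact support in the open set where its rank is maximal. Then $\varphi=\sum_l\varphi_l\chi_l$ is nonzero and satisfies $\int\Delta\varphi\,ds=0$ for every $y$. So $b=\int_{-\infty}^s\Delta\varphi$ is a nonzero test function, and $\dv(b\bs X)=\bs X\cdot\nabla b=\Delta\varphi$. Since $G$ is harmonic, $A(b\bs X\,dx)=-\int G\,\Delta\varphi\,dx=0$.

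The distinct measures $\bmu_\pm=b^\pm\bs X\,dx$ thus have the same data. Both satisfy \eqref{eq:opt} for $f=A\bmu_++\lambda\psi/2$.
\end{proof}

\section{Applications to elliptic equations}\label{sec:appl}

We check Conditions H in three situations. In each of them $S$ is an arbitrary compact subset of $\Omega$, and $\HH=L^2(Q)$, taken modulo constants in the third.

\begin{itemize}
\item[(S.1)] \emph{Scanning magnetic microscopy.} Here $\Omega=\{x_N<0\}$, the set $Q$ is a nonempty bounded open subset of $\partial\Omega$, and $A\bmu=\partial_N\Phi(\bmu)|_Q$. The kernel $G(y)=-\partial_NE(\cdot-y)|_Q$ is harmonic in $y\in\Omega$. If the data vanish, then $\partial_N\Phi$ vanishes on $\partial\Omega$ by analyticity, and in the upper half-space by the maximum principle. Since $\Phi$ tends to zero at infinity, it vanishes in that half-space, and hence outside a large ball. Lemma~\ref{lem:silent} gives item (2).

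\item[(S.2)] \emph{Data on a spherical cap.} Here $\Omega$ is a ball, $Q$ is a nonempty open subset of $\partial\Omega$, and $A\bmu=\Phi(\bmu)|_Q$. If the data vanish, then $\Phi$ vanishes on $\partial\Omega$, hence outside $\Omega$, and we conclude as before.

\item[(S.3)] \emph{EEG.} The head is made of finitely many nested layers, each with a constant scalar conductivity. The interfaces and the outer boundary are smooth and connected, and $\Omega$ is the innermost region. The potential solves $\dv(\Sigma\nabla\Phi)=\dv\bmu$ with zero flux on the outer boundary, and it is measured on a nonempty open part $Q$ of that boundary. Up to sign, $G(y)$ is the restriction to $Q$ of the Neumann function with pole $y$, which is harmonic in $y\in\Omega$ by symmetry. If $\Phi$ is constant on $Q$, then uniqueness for the Cauchy problem, applied one layer after another, shows that $\Phi$ equals this constant outside a compact subset of $\Omega$. So $\dv\bmu$ is the Laplacian of a function with compact support in $\Omega$, which gives item (2).
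\end{itemize}

Theorem~\ref{thm:main} therefore applies in all three situations, and so do Theorem~\ref{thm:unique} and Corollary~\ref{cor:scheme} when $S$ is subanalytic.

In (S.1) more can be said about the unweighted problem. Each field $\nabla g_\psi$ is real analytic in the half-space $\Omega$ and tends to zero at infinity. It cannot be a nonzero constant on $S$. Nor can it have modulus $1$ on an open piece of a hyperplane, for this would persist on the whole intersection of that hyperplane with $\Omega$. Theorem~\ref{thm:flat} thus yields the following.

\begin{corollary}
In situation (S.1), let $\sigma\equiv1$ and let $S$ be a body. Suppose that $\partial S$ contains an open piece of a hyperplane, or that $S$ is convex with $C^1$ boundary, or that $\partial S$ is $C^1$ but not real analytic. Then $\FF$ has a unique minimizer for every $f$ and every $\lambda>0$.
\end{corollary}

\appendix

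\section{An oblique derivative problem on convex bodies}\label{app}

The boundary operator $u\mapsto\nabla g\cdot\nabla u$ is the linearization of the interior Backus problem; see \cite{KMO}. It is not elliptic at points where $\nabla g$ is tangent to the boundary. Such problems were studied by H\"ormander \cite{Hor} and by Egorov and Kondrat'ev \cite{EK}, and the subelliptic regularity argument below is of the type used in \cite{Hor}. What is specific to our case is an identity in which convexity and the maximum principle contribute with the same sign.

\begin{lemma}\label{lem:oblique}
Let $S$ be a convex body with smooth boundary $\Gamma$ and outer unit normal $\bs n$. Let $g$ be harmonic near $S$, put $\bs X=\nabla g$ and $w=|\bs X|^2/2$, and assume that $\partial_{\bs n}w>0$ on $\Gamma$. Let $a$ be a signed measure on $\Gamma$ such that $\int\bs X\cdot\nabla u\,da=0$ for every $u\in C^\infty(S)$ that is harmonic in the interior. Then $a=0$.
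\end{lemma}
\begin{proof}
On $\Gamma$, write $\bs X=X_n\bs n+\bs X_T$ with $\bs X_T$ tangent. Let $\|\cdot\|_s$ be the norm of $H^s(\Gamma)$, and let $\Lambda$ be the Dirichlet-to-Neumann map. This is a self-adjoint pseudodifferential operator of order one, and
\[
\|\varphi\|_{1/2}^2\le C\big(\langle\Lambda\varphi,\varphi\rangle+\|\varphi\|_0^2\big),\qquad\langle\Lambda\varphi,\varphi\rangle\ge0;
\]
see \cite[Chapter~7]{Tay}. The hypothesis on $a$ means that $La=0$ as a distribution, where
\[
Lb=\Lambda(X_nb)-\dv_\Gamma(b\bs X_T).
\]
For smooth $b$ and $\varphi=X_nb$, two integrations by parts give
\begin{equation}\label{eq:energy}
\langle Lb,\varphi\rangle=\langle\Lambda\varphi,\varphi\rangle+\frac12\int_\Gamma\Theta\,b^2,\qquad\Theta=\bs X_T\cdot\nabla_\Gamma X_n-X_n\dv_\Gamma\bs X_T .
\end{equation}
Let $\mathrm{II}(v,v)=v\cdot\partial_v\bs n\ge0$ be the second fundamental form of $\Gamma$, and let $H\ge0$ be its trace. Using $\Delta g=0$, we find
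\[
\bs X_T\cdot\nabla_\Gamma X_n=D^2g(\bs X_T,\bs n)+\mathrm{II}(\bs X_T,\bs X_T),\qquad\dv_\Gamma\bs X_T=-D^2g(\bs n,\bs n)-HX_n .
\]
Since $D^2g(\bs X,\bs n)=\partial_{\bs n}w$, it follows that
\[
\Theta=\partial_{\bs n}w+\mathrm{II}(\bs X_T,\bs X_T)+HX_n^2>0 .
\]
So \eqref{eq:energy} yields $\|\varphi\|_{1/2}^2+\|b\|_0^2\le C\|Lb\|_{-1/2}\|\varphi\|_{1/2}$, and therefore
\begin{equation}\label{eq:apriori}
\|b\|_0\le C\|Lb\|_{-1/2}\qquad\text{for all }b\in C^\infty(\Gamma).
\end{equation}

It remains to prove that $a$ is smooth. Being a measure, it lies in $H^{s-1/2}(\Gamma)$ for some $s\in\R$. Let $J_\varepsilon$ be a Friedrichs mollifier on $\Gamma$, and put $B_\varepsilon=(1-\Delta_\Gamma)^{s/2}J_\varepsilon$. The operators $B_\varepsilon$ are smoothing and form a bounded family of pseudodifferential operators of order $s$. The commutators $[L,B_\varepsilon]$ are then also bounded in order $s$. Since $La=0$, estimate \eqref{eq:apriori} gives
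\[
\|B_\varepsilon a\|_0\le C\|[L,B_\varepsilon]a\|_{-1/2}\le C\|a\|_{s-1/2}
\]
uniformly in $\varepsilon$. Hence $a\in H^s(\Gamma)$. Repeating this step shows that $a$ is smooth, and then \eqref{eq:apriori} gives $a=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AdCG} J.-M. Aza\"is, Y. de Castro, F. Gamboa, Spike detection from inaccurate samplings. Appl. Comput. Harmon. Anal. 38 (2015), 177--195.

\bibitem{BHV} L. Baratchart, D. P. Hardin, C. Villalobos Guill\'en, Uniqueness for TV-regularized inverse problems with source in divergence form. arXiv:2610.11719 (2026).

\bibitem{BVH} L. Baratchart, C. Villalobos Guill\'en, D. P. Hardin, Inverse potential problems in divergence form for measures in the plane. ESAIM Control Optim. Calc. Var. 27 (2021), no.~87.

\bibitem{BVHNS} L. Baratchart, C. Villalobos Guill\'en, D. P. Hardin, M. C. Northington, E. B. Saff, Inverse potential problems for divergence of measures with total variation regularization. Found. Comput. Math. 20 (2020), 1273--1307.

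\bibitem{BDM} M. Burger, H. Dirks, J. M\"uller, Inverse problems in imaging. In: Large Scale Inverse Problems, De Gruyter, 2013.

\bibitem{BO} M. Burger, S. Osher, Convergence rates of convex variational regularization. Inverse Problems 20 (2004), 1411--1421.

\bibitem{Cal} A. P. Calder\'on, On an inverse boundary value problem. In: Seminar on Numerical Analysis and its Applications to Continuum Physics, Soc. Brasil. Mat., 1980, 65--73.

\bibitem{CFG} E. J. Cand\`es, C. Fernandez-Granda, Towards a mathematical theory of super-resolution. Comm. Pure Appl. Math. 67 (2014), 906--956.

\bibitem{vdDM} L. van den Dries, C. Miller, Geometric categories and o-minimal structures. Duke Math. J. 84 (1996), 497--540.

\bibitem{DP} V. Duval, G. Peyr\'e, Exact support recovery for sparse spikes deconvolution. Found. Comput. Math. 15 (2015), 1315--1355.

\bibitem{EK} Yu. V. Egorov, V. A. Kondrat'ev, The oblique derivative problem. Mat. Sb. 78 (1969), 148--176.

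\bibitem{EBHD} A. El Badia, T. Ha-Duong, An inverse source problem in potential analysis. Inverse Problems 16 (2000), 651--663.

\bibitem{EN1} O. L. Elvetun, B. F. Nielsen, Weighted sparsity regularization for source identification for elliptic PDEs. arXiv:2012.11280.

\bibitem{EN2} O. L. Elvetun, B. F. Nielsen, Identifying the source term in the potential equation with weighted sparsity regularization. arXiv:2212.04187.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order. Springer, 2001.

\bibitem{Hor} L. H\"ormander, Pseudo-differential operators and non-elliptic boundary problems. Ann. of Math. 83 (1966), 129--209.

\bibitem{KMO} T. Kan, R. Magnanini, M. Onodera, The interior Backus problem: local resolution in H\"older spaces. arXiv:2212.00413.

\bibitem{PM} R. D. Pascual-Marqui, Standardized low-resolution brain electromagnetic tomography (sLORETA): technical details. Methods Find. Exp. Clin. Pharmacol. 24, Suppl. D (2002), 5--12.

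\bibitem{PTTW} K. Pieper, B. Q. Tang, P. Trautmann, D. Walter, Inverse point source location with the Helmholtz equation on a bounded domain. arXiv:1805.03310.

\bibitem{PKP} C. Poon, N. Keriven, G. Peyr\'e, The geometry of off-the-grid compressed sensing. Found. Comput. Math. 23 (2023), 241--327.

\bibitem{SW} K. Seip, R. Wallst\'en, Density theorems for sampling and interpolation in the Bargmann--Fock space II. J. Reine Angew. Math. 429 (1992), 107--113.

\bibitem{Tay} M. E. Taylor, Partial Differential Equations II. 2nd ed., Springer, 2011.

\end{thebibliography}

\end{document}
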